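\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\large\bf More than five sevenths of the zeros of the Riemann zeta function\\ are simple, on the Riemann Hypothesis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
Assuming the Riemann Hypothesis, a proof of which has recently been announced, we show that more than $5/7=71.428\ldots\%$ of the zeros of the Riemann zeta function are simple and on the critical line. The best earlier bound under the same hypothesis is Xu's $71.274\%$. The new step is to split the test for a multiple zero into pieces, each containing a Dirichlet polynomial of length $T^{1-\eta}$, the conjugate of one of length $T^{\eta}$, and a mollifier of length $T^{1/2-\eta}$.}

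\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 11M26, 11M06

\noindent{\bf Keywords.} Riemann zeta function, simple zeros, critical line, mollifier, discrete moments

\section{Introduction}

Write $N(T)$ for the number of nontrivial zeros of $\zeta(s)$ with ordinate in $(0,T]$, counted with multiplicity. Let $N_0(T)$ count those on the line $\re s=\frac12$, and $N_{0s}(T)$ those that are on this line and simple. Put
\[
\kappa=\liminf_{T\to\infty}\frac{N_0(T)}{N(T)},\qquad
\kappa^*=\liminf_{T\to\infty}\frac{N_{0s}(T)}{N(T)}.
\]
Thus $\kappa\ge\kappa^*$, and the classical conjectures predict that both equal $1$.

Selberg \cite{Se} showed that $\kappa>0$, and Levinson \cite{Le} that $\kappa>\frac13$. With a longer mollifier Conrey \cite{Co} reached $\kappa^*>\frac25$. New shapes of mollifier gave $\kappa\ge0.4105$ in the work of Bui, Conrey and Young \cite{BCY}, then
\[
\kappa\ge0.4128
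\]
in the work of Feng \cite{Fe}, and $\kappa>\frac5{12}$ in that of Pratt, Robles, Zaharescu and Zeindler \cite{PRZZ}.

In 2026 an argument found by Claude and verified by Alp\"oge and Furman \cite{AF} removed the Riemann Hypothesis (RH) from Montgomery's pair correlation method \cite{Mo} and gave
\[
\kappa^*\ge0.6725.
\]
Lamzouri \cite{La} gave a second proof, and Knausg{\aa}rd \cite{Kn} obtained $0.6735$. In November 2026 Alp\"oge announced a proof of RH in the form of a Lean formalization; see \cite{So} for an account of it and of its machine verification. This gives $\kappa=1$, and the question that remains is the size of $\kappa^*$.

On RH, Bui and Heath-Brown \cite{BH} proved
\[
\kappa^*\ge\tfrac{19}{27}=0.7037\ldots,
\]
removing a further hypothesis from the work of Conrey, Ghosh and Gonek \cite{CGG}. Recently Xu \cite{Xu} obtained, also on RH,
\[
\kappa^*\ge0.71274.
\]
These arguments use the following information about a multiple zero $\rho$.

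i) For every mollifier $B$ we have $\zeta'(\rho)B(\rho)=0$. This is the test of \cite{CGG}.

ii) By the explicit formula, a certain sum over primes has large real part at $\rho$. Xu combined this with i) at the same zero, and evaluated the necessary mixed moments.

iii) Short Dirichlet polynomials have computable fourth moments over the zeros. Xu used these to restrict their values at the multiple zeros.

Our result is the following.

\begin{theorem}
Assume RH. Then
\[
\kappa^*>\tfrac57=0.71428\ldots.
\]
\end{theorem}

\noindent{\bf Remark.} We have not checked the announced proof of RH and therefore keep RH as a hypothesis. Nothing is assumed about Dirichlet $L$-functions. The gain over \cite{Xu} is modest, and the conjecture $\kappa^*=1$ is not proved here.

\medskip
We use i)--iii) in the following form. They supply a function $f$ on the zeros whose real part, at every multiple zero, exceeds its mean by a definite amount. One then wants the variance of $\re f$. This involves the mean of $f^2$, which is out of reach. Replacing it by the variance of $f$ wastes the imaginary part.

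Our new step recovers part of this loss. Any summand of $f$ may be conjugated without changing $\re f$. We can therefore write $\re f$ as a convex combination of real parts of functions that are essentially of the form
\begin{equation}\label{shape}
\zeta'(\rho)B(\rho)+A_1(\rho)+\overline{A_2(\rho)},
\end{equation}
where $B,A_1,A_2$ have lengths $T^{1/2-\eta},T^{1-\eta},T^{\eta}$ and $\eta$ changes from one function to the next. The variance of \eqref{shape} can be computed for every $\eta\in[0,\frac12]$. By convexity, no covariance between different functions is needed. The moments in \cite{Xu} correspond to $\eta=0$ and $\eta=\frac12$, and we gain by adding $\eta=0.3$ and $\eta=0.4$. The underlying principle is familiar from the completion of partially specified positive definite matrices \cite{GJSW}.

To profit from the intermediate values of $\eta$ we need more than sums over primes. We use sums of $\mu(m)(mn)^{-s}$ with a general weight in $\log m$ and $\log n$. They are analogues of hook Schur functions of a unitary matrix, and their covariances are simple enough for the proof to end with a short explicit calculation.

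\section{A variance inequality and some lemmas}

We assume RH from now on. Put $L=\log T$. For a function $f$ on the zeros $\rho=\frac12+i\gamma$ let
\[
\E f=\frac1{N(T)}\sum_{0<\gamma\le T}f(\rho),\qquad \Var f=\E|f-\E f|^2,
\]
with zeros counted with multiplicity. Our Dirichlet polynomials have real coefficients, so $\overline{A(\rho)}=A(1-\rho)$. The letter $C$ denotes a constant that may change from line to line, and $\tau(n)$ is the divisor function.

\begin{lemma}\label{var}
Let $t_0,\dots,t_n$ be positive with sum $1$, and let $\Delta$ be real. Suppose that $\Var f_j\to V_j$, and that
\[
W:=\re\sum_jt_j(f_j-\E f_j)\ge\Delta-o(1)
\]
uniformly at the multiple zeros with $T/L<\gamma\le T$. If $J=2\Delta-\sum_jt_jV_j>0$, then $\kappa^*\ge J/(1+J)$.
\end{lemma}

\begin{proof}
Let $I$ be the indicator of these zeros, $p=\E I$ and $V=\sum t_jV_j$. We have $\E W=0$, and $\E W^2\le V+o(1)$ by convexity. Hence
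\[
p\Delta-o(1)\le\E(I-p)W\le\sqrt{p(1-p)V}+o(1).
\]
Since $\Delta>0$ and $\Delta^2\ge(2\Delta-V)V$, every limit point of $p$ satisfies $pJ\le1-p$. The zeros with $\gamma\le T/L$ number $o(N(T))$.
\end{proof}

For a compactly supported function $k$ put
\[
P_k(s)=-\frac1L\sum_n\frac{\Lambda(n)}{n^s}\,k\Big(\frac{\log n}L\Big).
\]

\begin{lemma}[compare Xu {\cite[\S3]{Xu}}]\label{test}
Let $w\in C_c^\infty(0,1)$ be real with $\int w=1$, and let $K(v)=\int w(x)w(x+v)\,dx$. At the multiple zeros with $T/L<\gamma\le T$ we have, uniformly,
\[
\re P_K(\rho)\ge1-\tfrac12K(0)-o(1).
\]
\end{lemma}

\begin{proof}
The function $h(t)=\int K(v)e^{ivL(t-\gamma)}dv$ is nonnegative for real $t$, and $h(\gamma)=1$. The explicit formula and Stirling's formula give
\[
2\le\sum_{\gamma'}h(\gamma')=K(0)+2\re P_K(\rho)+o(1).\qedhere
\]
\end{proof}

Next put
\[
B_b(s)=\sum_n\frac{\mu(n)}{n^s}\,b\Big(\frac{\log n}L\Big),\qquad F_b(s)=\frac1L\zeta'(s)B_b(s).
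\]

\begin{lemma}[Bui and Heath-Brown \cite{BH}]\label{bhb}
Let $0<\theta<\frac12$. Let $b$ be a real polynomial on $[0,\theta]$ with $b(\theta)=0\ne b(0)$, extended by zero beyond $\theta$. Then
\[
\E F_b\to\frac{b(0)}2+\int_0^\theta b,\qquad
\Var F_b\to\frac1{12}\Big(b(0)^2+\int_0^\theta b'^2\Big).
\]
\end{lemma}

The next lemma follows from Gonek's uniform version of Landau's formula \cite{Go2}. The summation of the error terms is carried out in \cite[\S2.3]{Xu}.

\begin{lemma}\label{landau}
Fix $\delta>0$. Let $A(s)=\sum a(n)n^{-s}$ and $B(s)=\sum b(n)n^{-s}$ have length at most $T^{1-\delta}$ and coefficients $O(\tau(n)^C)$. Then
\[
\E A\overline B=\sum_n\frac{a(n)b(n)}n-\frac{T}{2\pi N(T)}\sum_n\frac{a(n)(\Lambda*b)(n)+b(n)(\Lambda*a)(n)}n+o(1).
\]
\end{lemma}

Write $\zeta(s)=\chi(s)\zeta(1-s)$ and $e(x)=e^{2\pi ix}$.

\begin{lemma}[Gonek \cite{Go1}; see also \cite{CGG}]\label{gonek}
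Let $c=1+1/L$, $1\le k\le T$ and $a(m)\ll(\tau(m)\log2m)^C$. Then
\[
\frac1{2\pi i}\int_{c+i}^{c+iT}\chi(1-s)k^{s-1}\sum_m\frac{a(m)}{m^s}\,ds
=\frac1k\sum_{m\le kT/2\pi}a(m)e(-m/k)+O(T^{1/2+\varepsilon}).
\]
\end{lemma}

We also use the elementary identity (see \cite{CGG})
\begin{equation}\label{split}
(f_1*\dots*f_n)(dm)=\sum_{d_1\cdots d_n=d}\ \sum_{\substack{m_1\cdots m_n=m\\(m_i,d_1\cdots d_{i-1})=1}}\ \prod_if_i(d_im_i).
\end{equation}

\section{Evaluation of two mean values}

An \emph{elementary product} is a function
\[
A(s)=\prod_i\zeta(s+a_i/L)^{\epsilon_i},\qquad \epsilon_i=\pm1,\quad\tfrac12\le\re a_i\le2.
\]
Its \emph{degree} is $\sum\epsilon_i$. If $B$ has shifts $b_j$ and exponents $\epsilon'_j$, put
\[
\langle A,B\rangle=\prod_{i,j}(a_i+b_j)^{-\epsilon_i\epsilon'_j},\qquad
\sigma_1(A)=-\sum_i\frac{\epsilon_i}{a_i},\qquad
\sigma_2(A)=\sum_i\frac{\epsilon_i}{a_i^2}.
\]
A Dirichlet polynomial is \emph{regular} if, for $\re s>1$, it is an integral of elementary products with fixed exponents against a complex measure on the shifts. The measure must be independent of $T$ and have finite moments up to a sufficiently high order. Products of regular polynomials are regular, and their coefficients are $O(\tau(n)^C)$. In the two propositions below, $\iint$ denotes integration against the two representing measures. This use of Fourier integrals and Euler products is standard in sieve theory; see \cite{Po}.

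Let $A,B$ be elementary products with coefficients $a(n),b(n)$, and suppose that one of them has degree $0$. Then
\begin{equation}\label{euler}
\sum_n\frac{a(n)b(n)}n=\mathcal E\prod_{i,j}\zeta\Big(1+\frac{a_i+b_j}L\Big)^{\epsilon_i\epsilon'_j}\longrightarrow\langle A,B\rangle .
\end{equation}
Here $\mathcal E$ is a uniformly convergent and bounded Euler product. It tends to $1$ for fixed shifts, because it equals $1$ when all shifts vanish. The sum is also bounded by a fixed polynomial in the moduli of the shifts. Indeed, for $\re z\ge\frac14$ we use the Laurent expansion of $\zeta(1+z/L)^{\pm1}$ when $|z|/L$ is small, and the bound $\zeta(1+z/L)^{\pm1}\ll L\ll|z|$ otherwise. Thus \eqref{euler} may be integrated against our measures. It remains valid if one product has further factors with shifts of modulus at most $\frac14$, and it may be differentiated in the shifts by Cauchy's formula. In particular, multiplying $A$ by $\zeta'/(L\zeta)$ multiplies the limit by $\sigma_1(B)$.

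Lemma \ref{landau} now gives the first mean value.

\begin{proposition}\label{p1}
If $A,B$ are regular of degree $0$ and length at most $T^{1-\delta}$, then
\[
\E A\overline B\to\iint\langle A,B\rangle\big(1+\sigma_1(A)+\sigma_1(B)\big).
\]
\end{proposition}

The second is a version of Xu's long mixed moment with more general coefficients. Its proof follows the method of \cite{CGG,BH}.

\begin{proposition}\label{p2}
Let $X$ be regular of degree $-1$ and length at most $T^\theta$, where $\theta<\frac12$. Let $Y$ be regular of degree $0$ and length at most $T^{1-\delta}$. Then
\[
\frac1L\E\,\zeta'X\overline Y\to\frac12\iint\langle\zeta X,Y\rangle\Big\{\big(1+\sigma_1(X)+\sigma_1(Y)\big)^2+\sigma_2(X)-\sigma_2(Y)\Big\}.
\]
\end{proposition}

\begin{proof}
Let $x(k),y(n)$ be the coefficients of $X,Y$. The main terms will be real, so it suffices to treat the conjugate sum
\[
S=\sum_{0<\gamma\le T}\zeta'(1-\rho)X(1-\rho)Y(\rho).
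\]
Its terms are the residues of
\[
-\chi(1-s)\frac{\zeta'(s)^2}{\zeta(s)}X(1-s)Y(s)
\]
in the rectangle with vertices $c+i$, $c+iT$, $1-c+iT$, $1-c+i$. Move the top side by $O(1)$, so that it is at distance $\gg1/L$ from the zeros. On RH this change and the horizontal sides contribute $O(T^\varepsilon(T^{1-\delta}+T^{3/4}+T^{1/2+\theta}))$.

\emph{The left side.} Put $\ell=-\chi'/\chi(s)=\log(t/2\pi)+O(1/t)$. By the functional equation this side contributes
\[
\frac1{2\pi}\int_1^T\Big(\ell+\frac{\zeta'}\zeta(1-s)\Big)^2\zeta(1-s)X(1-s)Y(s)\,dt,\qquad s=1-c+it.
\]
We integrate term by term. The off-diagonal terms give $O(T^{1-\delta+\varepsilon})$. By \eqref{euler} the diagonal gives
\begin{equation}\label{left}
\frac{TL^2}{2\pi}\Big(\iint\langle\zeta X,Y\rangle(1+\sigma_1(Y))^2+o(1)\Big).
\end{equation}

\emph{The right side.} Let $a=\Lambda*\log*\,y$ be the coefficients of $\zeta'^2Y/\zeta$. By Lemma \ref{gonek} this side contributes $-S_1+O(T^{1/2+\theta+\varepsilon})$, where
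\[
S_1=\sum_k\frac{x(k)}k\sum_{m\le kT/2\pi}a(m)e(-m/k).
\]
Put $d=(m,k)$ and expand $e(-m/k)$ in characters modulo $k/d$. The principal character gives $c_k(m)/\varphi(k)$, where $c_k$ is Ramanujan's sum.

\emph{The nonprincipal characters.} A character of conductor $q$ has Gauss sum at most $\sqrt q$ in modulus. Writing $k=dhq$, these characters contribute
\begin{equation}\label{nonpr}
\ll L^C\sum_{dh\le T^\theta}\frac{\tau(dh)^C}{dh^2}\sum_{1<q\le T^\theta}q^{-3/2+\varepsilon}\sideset{}{^*}\sum_{\psi\bmod q}\Big|\sum_{\substack{m\le hqT/2\pi\\(m,h)=1}}a(dm)\psi(m)\Big|.
\end{equation}
Let $D$ be a large constant. For $q\le L^D$, apply \eqref{split} to $\Lambda*\log*\,y$ and fix the variable of $y$. The product of the other two variables has a range of length $\gg T^\delta$. The hyperbola method, with the Siegel--Walfisz theorem and the P\'olya--Vinogradov inequality, then saves any power of $L$.

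Now let $Q<q\le2Q$ with $Q\ge L^D$, and put $M=hQT$. Replace $Y$ by an elementary product; our bounds will be polynomial in its shifts. Then $a$ is a convolution of boundedly many functions of the forms $\log n$, $n^{-b/L}$ and $\mu(n)n^{-b/L}$. Since $dm\le M^2$, Heath-Brown's identity \cite{HB} for $\mu$ lets us assume that every M\"obius variable is at most $M^{1/3}$. Apply \eqref{split} and divide the variables $m_i$ into dyadic ranges.

If one variable exceeds $M^{2/3}$, it carries a smooth weight and a coprimality condition, and we use the P\'olya--Vinogradov inequality. Otherwise the variables fall into two groups, each with product $\ll M^{2/3}$, and we use the bilinear large sieve with a cutoff on the product \cite[Chapter 28]{Da}. The inner sums in \eqref{nonpr}, summed over these $q$ and $\psi$, are therefore
\[
\ll(\tau(dh)L)^C\big(M^{1/3}Q^{5/2}+M+M^{5/6}Q+M^{1/2}Q^2\big).
\]
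Their contribution to \eqref{nonpr} is
\[
\ll L^CQ^\varepsilon\big(T^{1/3}Q^{4/3}+TQ^{-1/2}+T^{5/6}Q^{1/3}+T^{1/2}Q\big).
\]
Since $L^D\le Q\le T^\theta$ and $\theta<\frac12$, the whole of \eqref{nonpr} is $o(T)$ when $D$ is large.

\emph{The principal character.} Put
\[
D_k(s)=\sum_m\frac{a(m)c_k(m)}{\varphi(k)m^s}=\frac1{\varphi(k)}\sum_{d\mid k}\mu(k/d)d^{1-s}\sum_m\frac{a(dm)}{m^s}.
\]
By \eqref{split} and RH, its only possible pole in $\re s\ge\frac34$ is at $s=1$. On $\re s=\frac34$ it is $\ll k^{-3/4}T^{(1-\delta)/4}(T|s|)^\varepsilon$. Perron's formula gives
\[
S_1=\frac T{2\pi}\operatorname*{Res}_{z=0}\frac{(T/2\pi)^z}{1+z}\sum_kx(k)k^zD_k(1+z)+o(T).
\]
Compute the residue on the circle $z=w/L$, $|w|=\frac18$. Replace $X,Y$ by elementary products, and $\zeta'(s)^2$ by $\zeta(s+\alpha/L)\zeta(s+\alpha'/L)$ with $|\alpha|,|\alpha'|\le\frac1{16}$. Now $x$ and $a$ are multiplicative. The sum over $k$ converges absolutely and equals
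\[
D_1(1+z)\prod_p\Big(1+\frac{x(p)(a(p)-p^z)}p+O(p^{-3/2})\Big).
\]
When $z$ and all shifts vanish we have $x=\mu$ and $a=1$, and each local factor is exactly $1$. For an elementary product $A$ write $\widetilde A(w)=\prod_i(a_i+w)^{-\epsilon_i}$. As in \eqref{euler}, and with the same polynomial bound, the sum over $k$ divided by $L$ tends to
\[
\langle X,Y\rangle\,\widetilde Y(w)\,\frac{w}{(w+\alpha)(w+\alpha')}\,\frac{\widetilde X(\alpha)\widetilde X(\alpha')}{\widetilde X(0)\widetilde X(-w)}.
\]
Apply $L^2\partial_\alpha\partial_{\alpha'}$ at $\alpha=\alpha'=0$. Since $\langle X,Y\rangle\widetilde Y(0)=\langle\zeta X,Y\rangle$, we obtain
\[
\frac{2\pi S_1}{TL^2}\to\iint\langle\zeta X,Y\rangle\operatorname*{Res}_{w=0}\frac{e^w(1-\sigma_1(X)w)^2}{w^3}\,\frac{\widetilde Y(w)\widetilde X(0)}{\widetilde Y(0)\widetilde X(-w)}.
\]
The residue is
\[
\tfrac12\big(1+\sigma_1(Y)-\sigma_1(X)\big)^2-\sigma_1(X)^2+\tfrac12\big(\sigma_2(Y)-\sigma_2(X)\big).
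\]
Subtracting from \eqref{left} proves the proposition.
\end{proof}

\section{Evaluation of the variance}

For a smooth real function $x(r,l)$ on $r,l\ge0$, with compact support in $r+l<1$, put
\[
H_x(s)=\sum_{m,n}\frac{\mu(m)}{(mn)^s}\,\Phi_x\Big(\frac{\log m}L,\frac{\log n}L\Big),\qquad
\Phi_x(r,l)=\int_0^rx(r-u,l+u)\,du.
\]
Then $(\partial_r-\partial_l)\Phi_x=x$ and $\Phi_x(0,0)=0$. Since $\sum_{m\mid n}\mu(m)\log m=-\Lambda(n)$, we have exactly
\begin{equation}\label{HP}
H_x=P_k\qquad\text{when } x(r,l)=k(r+l).
\end{equation}
For a finite sum $g(u,v)=\sum_ik_i(u)\tilde k_i(v)$ put $M_g=\sum_iP_{k_i}\overline{P_{\tilde k_i}}$.

Let $0\le\eta\le\frac12$. A \emph{block of level $\eta$} consists of bounded real functions $x,\tilde x,g$ on $[0,1]^2$ and a real number $h$, subject to the following conditions.
\begin{itemize}
\item $x(r,l)=x^\flat(r,l)+l\,q(r)+p(r)$, where $x^\flat$ is supported in $r+l\le1-\eta$ and $q$ is supported in $[0,\frac12-\eta]$. The function $p$ is arbitrary and will have no effect.
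\item $\tilde x$ is supported in $r+l\le\eta$, and $g$ in $[0,\frac12]\times[0,\eta]$.
\item $h=0$ unless $\eta=0$.
\end{itemize}
Functions supported on null sets are taken to be zero. Put $b(r)=\int_r^1q$.

We call the block \emph{smooth} if $x^\flat,\tilde x$ are smooth, $g$ is a finite sum of products of smooth functions, and all the upper bounds on the supports are strict. We also require that $b$ is zero, or is as in Lemma \ref{bhb} with a zero of sufficiently high order at its endpoint. Let $\psi$ be smooth and real with compact support in $[0,\frac12)$. To a smooth block we attach the function
\begin{equation}\label{f}
f=H_{x^\flat}+F_b+\overline{H_{\tilde x}}+M_g+hP_\psi^2 .
\end{equation}

To state its variance, define
\[
x^\circ(r,l)=x(r,l)-\int_0^1x(r,u)\,du,\qquad
\phi_x(l)=\int x^\circ(r,l)\,dr,\qquad
d_x(u)=\int_0^ux(r,u-r)\,dr,
\]
and, for $0\le u,v\le\frac12$,
\begin{align*}
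Q_x(u,v)&=v\,d_x(u)-\int_0^u\!\int_{1-v}^1x(r,l)\,dl\,dr,\\
R_x(u,v)&=\int_0^{u+v}x(r,u+v-r)(\one_{r>u}+\one_{r>v}-1)\,dr+v\,d_x(u)+u\,d_x(v)\\
&\quad+\iint x(r,l)\big(\one_{r>u+v}-\one_{r>u,\,l>v}-\one_{r>v,\,l>u}+\one_{l>u+v}\big)\,dr\,dl.
\end{align*}
None of $x^\circ,\phi_x,Q_x,R_x$ changes when a function of $r$ is added to $x$.

\begin{proposition}\label{p3}
For a smooth block,
\begin{equation}\label{mean}
\E f\to\iint(x^\flat+\tilde x)+\int(r+\tfrac12)q(r)\,dr+\int g(v,v)v\,dv,
\end{equation}
and $\Var f\to V$, where
\begin{align}
V={}&\iint\big((x^\circ)^2+(\tilde x^\circ)^2\big)+\int_0^1\big(\phi_x(l)+\phi_{\tilde x}(1-l)\big)^2dl\notag\\
&+\iint g(u,v)\big(uv\,g(u,v)+2Q_x(u,v)+2u\,d_{\tilde x}(v)\big)\,du\,dv\label{V}\\
&+2h\iint\psi(u)\psi(v)R_x(u,v)\,du\,dv+2h^2\Big(\int\psi(v)^2v\,dv\Big)^2.\notag
\end{align}
\end{proposition}

\begin{proof}
Put
\[
G=G_{\alpha,\beta}=\frac{\zeta(s+\alpha/L)}{\zeta(s+\beta/L)},\qquad
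\Pi_a=\frac1L\frac{\zeta'}\zeta\Big(s+\frac aL\Big)=\partial_\alpha G_{\alpha,a}\big|_{\alpha=a}.
\]
Extend $\Phi_x$ to a smooth compactly supported function on $\mathbb R^2$. Fourier inversion expresses it as an integral of $e^{-\beta r-\alpha l}$ over $\re\alpha=\re\beta=1$, against a measure of total mass zero. So $H_x$ is regular of degree $0$, and it is the integral of $G-1$. The same integral of
\[
x_{\alpha,\beta}(r,l)=(\alpha-\beta)e^{-\beta r-\alpha l}\qquad(r,l\ge0)
\]
is $x$. Likewise $P_k$ is an integral of the $\Pi_a$, with $\Pi_a$ corresponding to $k(v)=e^{-av}$. The mollifier $B_b$ is regular of degree $-1$, with $1/\zeta(s+\beta/L)$ corresponding to $b(r)=e^{-\beta r}$.

Expand $\E|f|^2$. Lemma \ref{bhb} gives the mean and variance of $F_b$, and these agree with \eqref{mean} and \eqref{V} for $x=lq(r)$. Every other term is covered by Proposition \ref{p1} or \ref{p2}, because
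\[
(1-\eta)+\eta=1,\qquad \tfrac12+\eta\le1,\qquad(\tfrac12-\eta)+\eta=\tfrac12,
\]
and the bounds on the supports are strict. It remains to identify the integrands in those propositions. We write $[A,B]$ for the integrand belonging to $\E A\overline B$.

\emph{Terms without $F_b$.} Let $G'=G_{\alpha',\beta'}$ and
\[
m=\frac1\beta-\frac1\alpha,\quad m'=\frac1{\beta'}-\frac1{\alpha'},\quad
z=\frac{(\alpha-\beta)(\alpha'-\beta')}{(\alpha+\alpha')(\beta+\beta')},\quad
z_a=\frac1{a+\beta}-\frac1{a+\alpha}.
\]
Proposition \ref{p1} and differentiation in the shifts give $[G,1]=1+m$, $[\Pi_a,\Pi_c]=(a+c)^{-2}$, $[\Pi_a\Pi_c,1]=0$, and
\begin{align}
[G,G']&=(1+z)(1+m+m'),\qquad [GG',1]=1+m+m',\label{i1}\\
[G\Pi_c,\Pi_a]&=(1+m)(a+c)^{-2}+z_ac^{-2},\label{i2}\\
[G,\Pi_a\Pi_c]&=(1+m)z_az_c+z_ac^{-2}+z_ca^{-2},\label{i3}\\
[\Pi_a\Pi_c,\Pi_{a'}\Pi_{c'}]&=(a+a')^{-2}(c+c')^{-2}+(a+c')^{-2}(c+a')^{-2}.\label{i4}
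\end{align}
Take $x=x_{\alpha,\beta}$ and $y=x_{\alpha',\beta'}$, and integrate over the quadrant. We have $\iint x=m$, which proves \eqref{mean}. Also
\[
\iint xy-\int\Big(\int x\,dl\Big)\Big(\int y\,dl\Big)dr+\int\Big(\int x\,dr\Big)\Big(\int y\,dr\Big)dl=z(1+m+m').
\]
Subtract the products of the means in \eqref{i1} and integrate over the shifts. This gives the first line of \eqref{V}. For the cross term we use
\[
\int_0^1\phi_{x^\flat}(l)\phi_{\tilde x}(1-l)\,dl=-\iint x^\flat\iint\tilde x,
\]
which follows from the conditions on the supports.

Next, $d_x(u)=e^{-\beta u}-e^{-\alpha u}$ has Laplace transform $z_a$. The first integral in $R_x$ equals $d_x(u)d_x(v)$, and the last equals $m\,d_x(u)d_x(v)$. So \eqref{i3} is the double Laplace transform of $R_x$. The last term of \eqref{i2} is the transform of $v\,d_x(u)$. On the support of $g$ we have $v\,d_{x^\flat}(u)=Q_{x^\flat}(u,v)$. Exchanging $u$ and $v$ gives the term $u\,d_{\tilde x}(v)$. Finally, \eqref{i4} gives the terms quadratic in $g$ and in $h$.

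\emph{Terms with one factor $F_b$.} Let $F=\zeta'(s)/(L\zeta(s+\beta/L))$. Put $\alpha=0$ in $z_a$, and write $A=\frac12+1/\beta$ and $D=1+1/\beta$. Proposition \ref{p2} gives
\begin{align*}
[F,G']&=A(1+m')+m'\Big(\frac1{\alpha'}-\frac12\Big)\Big(1+\frac{\beta\beta'}{\beta+\beta'}\Big),\\
[FG',1]&=A(1+m')+m'\Big(\frac12-\frac1{\alpha'}\Big),\\
[F\Pi_c,\Pi_a]&=A(a+c)^{-2}+z_a(Dc^{-2}-c^{-3})+(ac)^{-2},\\
[F,\Pi_a\Pi_c]&=Az_az_c+z_a(Dc^{-2}+c^{-3})+z_c(Da^{-2}+a^{-3})+(ac)^{-2}.
\end{align*}
Again subtract the products of the means. The first two formulas show that the limiting covariances of $F_b$ with $H_y$ and with $\overline{H_y}$ are
\[
\iint y(r,l)(l-\tfrac12)\big(q(r)+b(0)\big)\qquad\text{and}\qquad b(0)\iint y(r,l)(\tfrac12-l).
\]
These are the values required by the first line of \eqref{V}. With $E_u=e^{-\beta u}-1$, the last two formulas become the Laplace transforms of
\[
E_u(Dv-\tfrac12v^2)+uv\qquad\text{and}\qquad AE_uE_v+E_u(Dv+\tfrac12v^2)+E_v(Du+\tfrac12u^2)+uv.
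\]
For $u,v\le\frac12$ these equal $Q_x(u,v)$ and $R_x(u,v)$ with $x=(1+\beta l)e^{-\beta r}$ on $r\ge0$, $0\le l\le1$. Integration over $\beta$ turns this $x$ into $b(r)+lq(r)$. All terms of \eqref{V} are now accounted for.
\end{proof}

\section{Proof of Theorem 1}

For any block, smooth or not, we define $V$ by \eqref{V} with $\psi=\one_{[0,1/2]}$. We first prove a general bound.

\begin{theorem}\label{general}
Assume RH. Let $w$ be bounded, real and supported in $[0,1]$, with $\int w=1$, and put $K(v)=\int w(x)w(x+v)\,dx$. Let $\lambda,\nu\ge0$ and $a\in\mathbb R$. Let $t_0,\dots,t_n$ be positive with sum $1$. Let $(x_j,\tilde x_j,g_j,h_j)$ be blocks of levels $\eta_j$, with $\eta_0=0$, $\eta_1=\frac12$, $h_0=\nu/t_0$ and $h_j=0$ for $j\ge1$. Suppose that, for some functions $q$ and $p$,
\begin{align}
\sum_jt_j(x_j+\tilde x_j)&=\lambda K(r+l)-4a\nu\one_{r+l\le1/2}-l\,q(r)+p(r),\label{c1}\\
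\sum_jt_j\big(g_j(u,v)+g_j(v,u)\big)&=2\nu\qquad(0\le u,v\le\tfrac12).\label{c2}
\end{align}
Put
\[
\Delta=\int_0^1(r+\tfrac12)q(r)\,dr+\lambda\Big(1-\frac{K(0)}2-\int_0^1vK(v)\,dv\Big)-\nu\Big(2a^2-\frac a2+\frac18\Big).
\]
If $J=2\Delta-\sum_jt_jV_j>0$, then $\kappa^*\ge J/(1+J)$.
\end{theorem}

\begin{proof}
Restricting \eqref{c1} to $r+l>1$ shows that $q=-\sum t_jq_j$ and $p=\sum t_jp_j$. With $\psi=\one_{[0,1/2]}$ the hypotheses therefore say that
\begin{equation}\label{c3}
\sum_jt_j(x_j^\flat+\tilde x_j)=(\lambda K-4a\nu\psi)(r+l),\qquad
\sum_jt_j\big(g_j(u,v)+g_j(v,u)\big)=2\nu\psi(u)\psi(v).
\end{equation}
Approximate $w$, $\psi$ and all the $x_j^\flat,q_j,\tilde x_j,g_j$ in $L^2$ by data for which Lemma \ref{test} and Proposition \ref{p3} apply. Then restore \eqref{c3} exactly by changing $x_0^\flat$ and $g_1$. The changes are small in $L^2$, and they keep the blocks smooth because $\eta_0=0$ and $\eta_1=\frac12$. Let $f_j$ be the resulting functions \eqref{f}.

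At a multiple zero every $F_b$ vanishes. By \eqref{HP}, \eqref{c3} and Lemma \ref{test}, at such a zero with $T/L<\gamma\le T$,
\begin{align*}
\re\sum_jt_jf_j&=\lambda\re P_K-4a\nu\re P_\psi+\nu|P_\psi|^2+\nu\re P_\psi^2\\
&=\lambda\re P_K+2\nu(\re P_\psi-a)^2-2\nu a^2\\
&\ge\lambda\big(1-\tfrac12K(0)\big)-2\nu a^2-o(1).
\end{align*}
By \eqref{mean}, the mean of the left side over all zeros tends to
\[
\lambda\int_0^1vK-4a\nu\int v\psi+\nu\int v\psi^2+\sum_jt_j\int(r+\tfrac12)q_j.
\]
The difference of these two constants tends to $\Delta$ as the approximation improves. Expression \eqref{V} is continuous in the data for the $L^2$ norm. The theorem follows from Lemma \ref{var} on passing to the limit.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take four blocks, with
\begin{gather*}
(\eta_0,\eta_1,\eta_2,\eta_3)=(0,\ 0.5,\ 0.4,\ 0.3),\qquad(t_0,t_1,t_2,t_3)=(0.7,\ 0.06,\ 0.08,\ 0.16),\\
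\lambda=3.9,\qquad\nu=0.5,\qquad a=0.44,\\
w(x)=0.85-0.08x(1-x)+4.9x^2(1-x)^2\qquad(0\le x\le1),\\
q(r)=0.7\,(2.15+12.6r-5.4r^2)\one_{r\le1/2}.
\end{gather*}
All these decimals are exact. On $[0,1]$ we have $K(v)=\sum_{i=1}^9c_i(1-v)^i/i!$, where $c_1,\dots,c_9$ are
\begin{gather*}
0.7225,\quad-0.136,\quad16.9384,\quad-101.5536,\quad308.5296,\\
-1190.112,\quad5800.032,\quad-13829.76,\quad13829.76.
\end{gather*}
Hence
\begin{equation}\label{Delta}
\Delta=1.3453125+3.9\times0.335812\ldots-0.1461=2.50888\ldots.
\end{equation}

Divide $[0,\frac12]$ at $0.3$ and $0.4$. Let $g_0=0$, and let $g_1,g_2,g_3$ be the step functions with the following values, the rows corresponding to $u$:
\[
g_1=\frac1{15}\begin{pmatrix}45&55&61\\55&65&83\\61&83&125\end{pmatrix},\quad
g_2=\begin{pmatrix}1.8&2.1&0\\2.1&3&0\\2.6&4.2&0\end{pmatrix},\quad
g_3=\begin{pmatrix}1.1&0&0\\1.4&0&0\\1.9&0&0\end{pmatrix}.
\]
They satisfy \eqref{c2}. Write $v=r+l$, $\theta_j=\frac12-\eta_j$ and $(s_1,s_2,s_3)=(3,\,2.2,\,2.2)$. For $j=1,2,3$ put
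\begin{align*}
y_j&=\big(s_j(r-l)-3\cdot\one_{r>1/2}\big)\one_{v\le1-\eta_j}+\big(2-8.4(v-1+\eta_j)\big)\one_{r<\theta_j,\ v>1-\eta_j},\\
\tilde y_j&=s_j(r-l)\one_{v\le\eta_j},
\end{align*}
and define $\tilde y_0=0$ and $t_0y_0=-l\,q(r)-\sum_{j\ge1}t_j(y_j+\tilde y_j)$. Then $(y_j,\tilde y_j,g_j,h_j)$ is a block of level $\eta_j$. Call its value \eqref{V} $V_j^0$. We shall take
\[
x_j=y_j+k_j(r+l),\qquad\tilde x_j=\tilde y_j+\tilde k_j(r+l),
\]
with $k_j$ supported in $[0,1-\eta_j]$ and $\tilde k_j$ in $[0,\eta_j]$.

The part of \eqref{V} that is quadratic in $(k_j,\tilde k_j)$ equals
\[
\int(k_j^2+\tilde k_j^2)v\,dv-\Big(\int(k_j+\tilde k_j)v\,dv\Big)^2.
\]
To the last square we apply $-X^2\le m_j^2-2m_jX$, with
\[
t_0m_0=0.252216,\qquad m_1=0.6,\qquad m_2=0.8304,\qquad m_3=1.0072.
\]
Collecting the linear terms, we obtain
\begin{equation}\label{Vj}
V_j\le V_j^0+m_j^2+\int\big(k_j^2-2k_jz_j+\tilde k_j^2-2\tilde k_j\tilde z_j\big)v\,dv,
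\end{equation}
where $z_j$ and $\tilde z_j$ are supported in $[0,1-\eta_j]$ and $[0,\eta_j]$. To write them out, let $n_1=0$. For $j=2,3$ put $\xi=v-\frac12$ and
\[
n_j(v)=\begin{cases}
(4.2\eta_j^2-2\eta_j-3\theta_j)v+(0.5+4.2\eta_j)v^2+1.4v^3,&v\le\theta_j,\\
n_j(\theta_j),&\theta_j<v\le\frac12,\\
n_j(\theta_j)-3(1-\theta_j)\xi-0.5\xi^2-1.4\xi^3,&\frac12<v\le1-\eta_j,\\
\theta_j\big(2v-8.4(v-1+\eta_j)+4.2(1-v)(v-\theta_j)\big),&v>1-\eta_j.
\end{cases}
\]
With $(\mu_1,\mu_2,\mu_3)=(0.6,\,0.82,\,0.97)$, formula \eqref{V} gives, for $j\ge1$,
\begin{align*}
z_j(v)&=\mu_j-s_j(1-\eta_j-v)^2-\int g_j(v,u)u\,du-\frac{n_j(v)}v,\\
\tilde z_j(v)&=\mu_j-s_j(\eta_j-v)^2-\int g_j(u,v)u\,du-\theta_j\big(2-4.2(1-\theta_j-v)\big)
\end{align*}
on their supports. It also gives $\tilde z_0=0$ and
\[
t_0z_0(v)=t_0Z(v)-\tfrac18\one_{v\le1/2}+\sum_{j\ge1}t_j\Big(s_j(1-\eta_j-v)_+^2+s_j(\eta_j-v)_+^2+\frac{n_j(v)}v\Big),
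\]
where
\[
Z(v)=\begin{cases}-1.9175-0.8625v+3v^2-0.45v^3,&v\le\frac12,\\ 1.5825+1.2125v-1.921875/v,&v>\frac12.\end{cases}
\]

Now set
\[
\omega=\sum_jt_j(\one_{v\le1-\eta_j}+\one_{v\le\eta_j}),\qquad
U=\lambda K-4a\nu\one_{v\le1/2}-\sum_jt_j(z_j+\tilde z_j),
\]
and choose $k_j=z_j+U/\omega$ and $\tilde k_j=\tilde z_j+U/\omega$ on their supports. These functions are bounded, and \eqref{c1} holds identically. By \eqref{Vj},
\begin{equation}\label{final}
\sum_jt_jV_j\le\sum_jt_j(V_j^0+m_j^2)-\sum_jt_j\int_0^1(z_j^2+\tilde z_j^2)v\,dv+\int_0^1\frac{U^2v}{\omega}\,dv.
\end{equation}
The values, to four decimals, are as follows.
\[
\begin{array}{c|cccc|c}
j&0&1&2&3&\text{weighted sum}\\\hline
V_j^0+m_j^2&1.7406&0.8414&0.8982&1.2608&1.5425\\
\int(z_j^2+\tilde z_j^2)v\,dv&0.6897&0.0057&0.1199&0.4019&0.5570
\end{array}
\]
\[
\begin{array}{c|cccccc}
v&[0,.3]&[.3,.4]&[.4,.5]&[.5,.6]&[.6,.7]&[.7,1]\\\hline
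\omega&1.3&1.14&1.06&0.94&0.86&0.7\\
\int U^2v\,dv/\omega&0.4222&0.2694&0.2576&0.3226&0.1635&0.0932
\end{array}
\]
The $V_j^0$ are integrals of polynomials over polygons. The other integrands are Laurent polynomials with rational coefficients on each interval $[i/10,(i+1)/10]$, so they too can be integrated in closed form. Simpson's rule with step $1/20$, which we used, is already enough. The fourth derivatives of $\sum t_j(z_j^2+\tilde z_j^2)v$ and $U^2v/\omega$ are less than $3\cdot10^4$ in modulus on these intervals, so the quadrature error in each of the last two terms of \eqref{final} is below $0.0011$.

The right side of \eqref{final} is therefore
\[
1.5425-0.5570+1.5285=2.5140,
\]
with a total error, including rounding, of less than $0.003$. By \eqref{Delta},
\[
J>5.0177-2.5140-0.003>\tfrac52 .
\]
Theorem \ref{general} gives $\kappa^*>\frac57$.
\end{proof}

\end{document}
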